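\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PW}{{}^{P}W}
\newcommand{\w}{{\underline{w}}}
\newcommand{\x}{{\underline{x}}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\bw}{{\mathbf{w}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\one}{{\sf 1}}
\newcommand{\dd}{{\sf d}}
\newcommand{\spot}{{\sf spot}}
\newcommand{\fork}{{\sf fork}}
\newcommand{\sts}{{\sf s}}
\newcommand{\stt}{{\sf t}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\eps}{\varepsilon}

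\begin{document}

\title{A short proof of the modular Weyl--Kac character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Hazi and Norton proved that the anti-spherical Hecke category of any parabolic Coxeter system has just one homogeneous simple module, and that this module has a BGG resolution in which each standard module occurs once. We give a short proof of both results. The resolution comes from a single vanishing statement for cycles, which follows from the unit relation and a count of subwords. This statement shows that the differential is well defined, that it squares to zero, and that the complex is exact.
\end{abstract}

\maketitle

\section*{Introduction}

The graded decomposition numbers of anti-spherical Hecke categories are the parabolic $p$-Kazhdan--Lusztig polynomials. They govern much of modular Lie theory and are very hard to compute. Two results valid for all Coxeter systems at once were obtained by Bowman, Hazi and Norton \cite{BHN}, and the purpose of this paper is to reprove them by a direct argument.

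Let $W$ be a Coxeter group, $P$ a standard parabolic subgroup and $\Bbbk$ a field of characteristic $p\neq2$. Write $\HH=\HH^\Bbbk_{P\backslash W}$ for the anti-spherical Hecke category. Its standard modules $\Delta(w)$ and simple modules $L(w)$ are indexed by the set $\PW$ of minimal coset representatives. Our hypotheses are those of \cite{BHN} and are recalled in Section~\ref{sec1}. A graded module is called {\sf homogeneous} if it lives in a single degree.

\begin{thmA}[\cite{BHN}]
Up to isomorphism and grading shift, $L(1)$ is the only homogeneous simple $\HH$-module and the only one-dimensional $\HH$-module. It is a quotient of $\Delta(1)$, which has infinite dimension unless $P=W$.
\end{thmA}

For each Bruhat cover $y\lessdot w$ there is a Carter--Payne (or ``simple reflection'') homomorphism $\varphi^w_y\colon\Delta(w)\to\Delta(y)$, which puts a spot on one strand.

\begin{thmB}[\cite{BHN}]
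There are signs $\eps(w,y)=\pm1$ for which the modules and maps
\[
C_n=\bigoplus_{w\in\PW,\ \ell(w)=n}\Delta(w)\langle n\rangle,
\qquad
\delta_n=\sum_{y\lessdot w}\eps(w,y)\,\varphi^w_y
\]
form a resolution of $L(1)$. Any signs whose product around each Bruhat diamond is $-1$ will do. Consequently
\[
[L(1)]=\sum_{w\in\PW}(-v)^{\ell(w)}[\Delta(w)],
\]
and the first row of the inverse parabolic $p$-Kazhdan--Lusztig matrix is $\big((-v)^{\ell(w)}\big)_{w\in\PW}$.
\end{thmB}

Resolutions of this shape go back to Bernstein--Gelfand--Gelfand \cite{BGG} and, for parabolic subalgebras, to Lepowsky \cite{Lep}. Diagrammatic versions were found by Brundan--Stroppel \cite{BS} and by Bowman--Norton--Simental \cite{BNS}. Dhillon and Zhou have developed another approach, which takes extension groups between standard and simple modules as input and extracts a resolution from a spectral sequence; see \cite{Zho} and its references. The only earlier proof of Theorem~B in full generality that we know of is the one in \cite{BHN}.

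Our argument runs as follows. Fix a word ending in a simple reflection $\tau$. The corresponding weight space of $C_n$ has a part $D_n$ indexed by the $w$ with $w\tau<w$, and a part $U_n$ indexed by the other $w$. One component of the differential is a bijection $D_n\to U_{n-1}$, so \emph{a cycle is determined by its $U$-component}. We use this fact to build the complex one degree at a time. Once the lower differentials are in place, $\delta_{n-1}\delta_n$ takes values in cycles, so only its $U$-component has to be computed. That computation consists of sliding one spot past another.

\subsection*{Comparison with the original proof}
The proof in \cite{BHN} constructs the maps $\varphi^w_y$ by highest weight theory and imports the diamond lemma and the sign lemma of \cite[Lemmas 10.3 and 10.4]{BGG}. It then shows, by a diagrammatic induction based on the deletion condition, that all diamonds commute when $P=1$, and passes to the parabolic quotient. Exactness is deduced from branching rules for restriction functors and from the effect of those functors on simple modules. Theorem~A requires a further Gram matrix calculation. None of these steps is needed here, and all $P$ are treated at once. From the general theory we quote the light leaves basis, which is needed to define the standard modules, and the fact that reduced words can be identified consistently by braid moves.

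Several ingredients are borrowed. The matching of $w$ with $w\tau$ by a spot is taken from \cite{BHN}, where it proves the exactness of a complex that has already been constructed. The recursion for the signs is essentially the one behind \cite[Lemma 10.4]{BGG}, although we never check it on the remaining diamonds. The fork used in Lemma~\ref{key} is the familiar contraction of a bar complex. What is new is the use of the matching to construct the differential and to prove that it squares to zero.

\section{Hecke categories and their standard modules}\label{sec1}

This section fixes notation and lists everything that we take from the literature.

\subsection{Coxeter systems}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $P$ be generated by $S_P\subseteq S$. Words in $S$ are underlined, $|\uu|$ is the number of letters of $\uu$, and $\emptyset$ is the empty word. We write $\w(i)$ for the word $\w$ with its $i$th letter deleted. For each $w\in W$ we fix a reduced word $\bw$.

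Write $y\lessdot w$ if $y<w$ in the Bruhat order and $\ell(y)=\ell(w)-1$. We need two textbook facts \cite[Chapters 1--3]{BB}. First, any two reduced words for $w$ are joined by braid moves. Second, if $\w$ is a reduced word for $w$, then $y\lessdot w$ if and only if some $\w(i)$ is a reduced word for $y$, and this $i$ is unique. Applying the second fact to a reduced word $\x\tau$ shows that, for $x\tau>x$,
\begin{equation}\label{covers}
\{y\mid y\lessdot x\tau\}=\{x\}\sqcup\{z\tau\mid z\lessdot x,\ z\tau>z\}.
\end{equation}

\subsection{Diagrams and relations}
Fix a balanced Cartan matrix for $(W,S)$ over $\Bbbk$. As in \cite{BHN}, we view $\HH$ as a locally unital graded algebra. It is spanned by Soergel diagrams, built from spots (degree $1$), forks (degree $-1$) and braids (degree $0$); polynomials are written in terms of barbells. We impose the local relations of \cite[Definition 5.2]{EW}, and we set a diagram to zero if it has a barbell, or a strand coloured by $S_P$, at its far left.

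The product $fg$ places $f$ on top of $g$. Thus $\one_\x\HH\one_\uu$ is spanned by the diagrams with top $\x$ and bottom $\uu$, where $\one_\uu$ is the identity diagram of $\uu$. Adding a strand on the right, $f\mapsto f\otimes\one_\tau$, is well defined on $\HH$. Modules are graded right modules $M=\bigoplus_\uu M\one_\uu$, and $\langle k\rangle$ raises degrees by $k$. We let $J_k$ be the two-sided ideal generated by all $\one_\uu$ with $|\uu|\leq k$, so that $J_{-1}=0$.

Let $\dd_i$ be the diagram with bottom $\w$ and top $\w(i)$ in which the $i$th strand ends in a spot and the others are vertical. The word $\w$ will be clear from the context. A {\sf braid move} is a braid generator with vertical strands on either side. Apart from the interchange law, we compute with just two local relations. The first is the unit relation
\begin{equation}\label{unit}
(\one_\tau\otimes\spot^\emptyset_\tau)\,\fork^{\tau\tau}_\tau=\one_\tau .
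\end{equation}
The second is the Jones--Wenzl relation, of which we need only the leading term. For a braid generator $\beta$ on $m$ strands it gives
\begin{equation}\label{JW}
\dd_m\,\beta\equiv\dd_1,\qquad \dd_1\,\beta\equiv\dd_m
\end{equation}
modulo diagrams that factor through words with at most $m-2$ letters.

Each defining relation is a linear combination of non-empty diagrams. Hence there is a one-dimensional module $L$, in degree $0$, on which $\one_\emptyset$ acts as the identity and all non-empty diagrams act as zero.

\subsection{Light leaves and standard modules}
For a word $\uu=\sigma_1\cdots\sigma_k$ and $x\in W$, the set $\Std_\uu(x)$ of {\sf parabolic tableaux of shape $x$} consists of the $\stt\in\{0,1\}^k$ such that
\[
\sigma_1^{t_1}\cdots\sigma_k^{t_k}=x
\qquad\text{and}\qquad
\sigma_1^{t_1}\cdots\sigma_{j-1}^{t_{j-1}}\sigma_j\in\PW\quad(1\leq j\leq k).
\]
It is empty unless $x\in\PW$ and $\ell(x)\leq k$. Each $\stt\in\Std_\uu(x)$ has a light leaf $c_\stt\in\one_\bx\HH\one_\uu$, and $c_\stt=\one_\bx$ when $\uu=\bx$. Let $*$ turn diagrams upside down. The products $c_\sts^*c_\stt$, for $\sts$ and $\stt$ of equal shape, span $\HH$. When they are linearly independent, they form a graded cellular basis for the Bruhat order; see \cite[Section 6]{EW} and \cite[Theorem 5.3]{LW}.

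We assume this independence throughout, as is done in \cite{BHN}. It holds for the geometric Cartan matrix and for generalised Cartan matrices \cite[Example 1.11]{BHN}; see \cite{Haz} for general realisations. For \emph{every} $w\in W$ we put
\[
\Delta(w)=\one_\bw\HH\,/\,\one_\bw J_{\ell(w)-1}.
\]

\begin{lem}\label{count}
The module $\Delta(w)$ is the standard (cell) module of $w$ if $w\in\PW$, and is zero otherwise. For all $w\in W$, $\tau\in S$ and words $\uu$, we have
\[
\dim\Delta(w)\one_{\uu\tau}=\dim\Delta(w\tau)\one_{\uu\tau}<\infty .
\]
\end{lem}

\begin{proof}
By cellularity, the $c_\sts^*c_\stt$ whose shape has length at most $k$ span an ideal. It lies in $J_k$ and contains $\one_\uu\HH$ whenever $|\uu|\leq k$, so it equals $J_k$. All tableaux for the word $\bw$ have shape less than $w$, except for $(1,\dots,1)$, which is a parabolic tableau exactly when $w\in\PW$. This proves the first claim, and shows that $\Delta(w)\one_{\uu\tau}$ has a basis indexed by $\Std_{\uu\tau}(w)$. Changing the last entry of a tableau is a bijection $\Std_{\uu\tau}(w)\to\Std_{\uu\tau}(w\tau)$.
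\end{proof}

Given a reduced word $\w$ for $w$, let $b_\w\in\Delta(w)\one_\w$ be the image of a product of braid moves with top $\bw$ and bottom $\w$. Any two such products agree modulo $J_{\ell(w)-1}$ by \cite[Lemma 7.4]{EW}. Hence $b_\bw$ is the canonical generator of $\Delta(w)$, and
\begin{equation}\label{braid}
b_\w\,\beta=b_{\w'}
\end{equation}
for each braid move $\beta$ with top $\w$ and bottom $\w'$.

\subsection{The $p$-Kazhdan--Lusztig matrix}\label{pKL}
For $x\in\PW$, let $L(x)$ be the simple head of $\Delta(x)$. The module $L$ is a simple quotient of $\Delta(1)=\one_\emptyset\HH$, so $L=L(1)$. The parabolic $p$-Kazhdan--Lusztig matrix has $(w,x)$-entry $\sum_k[\Delta(w):L(x)\langle k\rangle]v^k$, for $w,x\in\PW$. It is unitriangular for the Bruhat order. Multiplicities and identities in the Grothendieck group are understood after truncating by the idempotents $\sum_{|\uu|\leq N}\one_\uu$, for all large $N$. This makes all modules finite-dimensional and all sums finite.

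\section{The BGG resolution and the homogeneous modules}

We first describe the maps and the signs. We then construct the complex and prove that it is exact, and we finish with the classification of homogeneous modules. By Lemma~\ref{count} we may sum over all of $W$ in place of $\PW$, and the parabolic subgroup plays no further role in the resolution.

\begin{defn}
Let $y\lessdot w$, let $\w$ be a reduced word for $w$, and let $\w(i)$ be the resulting reduced word for $y$. Put
\[
\phi(\w,y)=b_{\w(i)}\,\dd_i\in\Delta(y)\one_\w .
\]
The {\sf Carter--Payne homomorphism} $\varphi^w_y\colon\Delta(w)\to\Delta(y)$ is given by $b_\bw f\mapsto\phi(\bw,y)f$.
\end{defn}

That $\varphi^w_y$ is well defined will come out of Proposition~\ref{complex}. The next lemma shows that the choice of reduced word does not matter.

\begin{lem}\label{indep}
If $\beta$ is a braid move with top $\w$ and bottom $\w'$, then $\phi(\w,y)\beta=\phi(\w',y)$.
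\end{lem}

\begin{proof}
If the $i$th strand does not meet the braid, then $\dd_i\beta=\beta'\dd_i$ for a braid move $\beta'$ with top $\w(i)$ and bottom $\w'(i)$, and we apply \eqref{braid}. Otherwise it is the first or last strand of the braid, because $\w(i)$ is reduced. Let $j$ be the position at the other end of the braid. Then $\w(i)=\w'(j)$, and \eqref{JW} gives $\dd_i\beta-\dd_j\in J_{\ell(w)-2}$. This ideal annihilates $\Delta(y)$.
\end{proof}

\begin{defn}
A choice of signs $\eps(w,y)=\pm1$, for all $y\lessdot w$ in $W$, is {\sf admissible} if for every $w\neq1$, with $\bw=\x\tau$ and $x=w\tau$, we have
\begin{equation}\label{signs}
\eps(w,x)\,\eps(x,z)+\eps(w,z\tau)\,\eps(z\tau,z)=0
\qquad\text{whenever $z\lessdot x$ and $z\tau>z$.}
\end{equation}
\end{defn}

Admissible signs exist. By induction on $\ell(w)$, set $\eps(w,x)=1$ and take \eqref{signs} as the definition of $\eps(w,z\tau)$; by \eqref{covers} each sign is assigned exactly once. The elements $w,x,z\tau,z$ form a diamond, so signs with product $-1$ around every diamond, such as those used in \cite{BHN}, are also admissible.

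Fix admissible signs. For $n\geq0$ put $C_n=\bigoplus_{\ell(w)=n}\Delta(w)\langle n\rangle$. Put $C_{-1}=L$ and let $\delta_0\colon C_0\to L$ be the quotient map. The weight spaces of the empty word are immediate:
\begin{equation}\label{empty}
C_n\one_\emptyset=0\ \text{ for }n\geq1,
\qquad
\delta_0\colon C_0\one_\emptyset\xrightarrow{\ \sim\ }L .
\end{equation}
For $n\geq1$ we look for homomorphisms $\delta_n\colon C_n\to C_{n-1}$ such that
\begin{equation}\label{delta}
\delta_n(b_\w)=\sum_{y\lessdot w}\eps(w,y)\,\phi(\w,y)
\qquad\text{for every reduced word $\w$ with $n$ letters.}
\end{equation}

Given $\tau\in S$ and $n\geq0$, write $C_n=D^\tau_n\oplus U^\tau_n$, where $D^\tau_n$ collects the summands with $w\tau<w$ and $U^\tau_n$ those with $w\tau>w$. Let $\pi_\tau$ be the projection onto $U^\tau_n$. Lemma~\ref{count} gives
\begin{equation}\label{dims}
\dim D^\tau_n\one_{\uu\tau}=\dim U^\tau_{n-1}\one_{\uu\tau}<\infty\qquad(n\geq1).
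\end{equation}
By \eqref{covers}, if $\delta_n$ satisfies \eqref{delta} and $\x\tau$ is a reduced word with $n$ letters, then
\begin{equation}\label{last}
\pi_\tau\delta_n(b_{\x\tau})=\eps(x\tau,x)\,b_\x\,\dd_n .
\end{equation}

\begin{lem}\label{key}
Let $n\geq1$ and suppose that $\delta_n$ is a homomorphism satisfying \eqref{delta}. Then for every word $\uu\tau$ the map $\pi_\tau\delta_n\colon D^\tau_n\one_{\uu\tau}\to U^\tau_{n-1}\one_{\uu\tau}$ is bijective. In particular,
\begin{equation}\tag{$*_n$}
\text{if $c\in C_n\one_{\uu\tau}$ satisfies $\delta_n(c)=0$ and $\pi_\tau(c)=0$, then $c=0$.}
\end{equation}
\end{lem}

\begin{proof}
The target is spanned by the elements $b_\bx f$ with $\ell(x)=n-1$, $x\tau>x$ and $f\in\one_\bx\HH\one_{\uu\tau}$. For such an $f$, put
\[
g=(f\otimes\one_\tau)(\one_\uu\otimes\fork^{\tau\tau}_\tau)\in\one_{\bx\tau}\HH\one_{\uu\tau}.
\]
The interchange law and \eqref{unit} give $\dd_n\,g=f$, so $\pi_\tau\delta_n(b_{\bx\tau}g)=\pm b_\bx f$ by \eqref{last}. The map is therefore surjective, and hence bijective by \eqref{dims}.
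\end{proof}

The statement $(*_0)$ is true as well, because $D^\tau_0=0$.

\begin{prop}\label{complex}
For all $n\geq1$ there is a homomorphism $\delta_n$ satisfying \eqref{delta}, and $\delta_{n-1}\delta_n=0$. It has degree zero and equals $\sum\eps(w,y)\varphi^w_y$.
\end{prop}

\begin{proof}
We use induction on $n$, so $(*_k)$ is available for all $k<n$. Let $w$ have length $n$, write $\bw=\x\tau$, and let $a\in C_{n-1}\one_\bw$ be the right-hand side of \eqref{delta} for the word $\bw$. By \eqref{covers},
\[
a=\eps(w,x)\,b_\x\,\dd_n+\sum_z\eps(w,z\tau)\,b_{\x(i)\tau}\,\dd_i .
\]
Here and below, $z$ runs over the elements with $z\lessdot x$ and $z\tau>z$, and $i=i(z)$ is the position for which $\x(i)$ is a reduced word for $z$.

\smallskip\noindent{\bf The element $a$ is a cycle.}
For $n=1$ this holds because $L\one_\tau=0$. For $n\geq2$, \eqref{delta} and \eqref{last} give
\[
\pi_\tau\delta_{n-1}(b_\x)=\sum_z\eps(x,z)\,b_{\x(i)}\,\dd_i,
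\qquad
\pi_\tau\delta_{n-1}(b_{\x(i)\tau})=\eps(z\tau,z)\,b_{\x(i)}\,\dd_{n-1}.
\]
Since $\dd_{n-1}\dd_i=\dd_i\dd_n$ by the interchange law, \eqref{signs} yields
\[
\pi_\tau\delta_{n-1}(a)=\sum_z\big(\eps(w,x)\eps(x,z)+\eps(w,z\tau)\eps(z\tau,z)\big)\,b_{\x(i)}\,\dd_i\,\dd_n=0 .
\]
By induction $\delta_{n-2}\delta_{n-1}(a)=0$. Applying $(*_{n-2})$ to $\delta_{n-1}(a)\in C_{n-2}\one_{\x\tau}$, we get $\delta_{n-1}(a)=0$.

\smallskip\noindent{\bf Cycles are annihilated by $J_{n-1}$.}
As $\ker\delta_{n-1}$ is a submodule, it is enough to show that $(\ker\delta_{n-1})\one_\uu=0$ whenever $|\uu|<n$. For $\uu=\emptyset$ this is \eqref{empty}. Suppose that $\uu$ ends in $\sigma$. We have $C_n\one_\uu=0$, so $U^\sigma_{n-1}\one_\uu=0$ by \eqref{dims}, and $(*_{n-1})$ applies.

\smallskip
It follows that $b_\bw f\mapsto af$ is a well-defined homomorphism $\Delta(w)\to\ker\delta_{n-1}$. Its components are the maps $\eps(w,y)\varphi^w_y$, so these are well defined too. Summing over $w$ gives $\delta_n$. It has degree zero because spots have degree one, and it satisfies \eqref{delta} for all reduced words by \eqref{braid} and Lemma~\ref{indep}.
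\end{proof}

\begin{eg}
Take $W=\mathfrak S_3$, $P=1$ and $\bw=\tau\sigma\tau$. The element $\delta_2\delta_3(b_\bw)$ has components in $\Delta(\sigma)$ and $\Delta(\tau)$. The first vanishes because its two terms are the same diagram with opposite signs. The second involves two different diagrams, one with spots on strands $1,2$ and one with spots on strands $2,3$. We never compare them: their signed sum is a cycle killed by $\pi_\tau$, so it is zero.
\end{eg}

\begin{thm}\label{main}
For any admissible signs, the sequence
\[
\cdots\longrightarrow C_2\xrightarrow{\ \delta_2\ }C_1\xrightarrow{\ \delta_1\ }C_0\xrightarrow{\ \delta_0\ }L(1)\longrightarrow0
\]
is exact.
\end{thm}

\begin{proof}
We check each weight space. The empty word is covered by \eqref{empty}. For a word $\uu\tau$ we have $L\one_{\uu\tau}=0$, so let $n\geq0$ and let $c\in C_n\one_{\uu\tau}$ be a cycle. Lemma~\ref{key} provides $c'\in C_{n+1}\one_{\uu\tau}$ with $\pi_\tau\delta_{n+1}(c')=\pi_\tau(c)$. Then $c-\delta_{n+1}(c')$ is a cycle killed by $\pi_\tau$, so it vanishes by $(*_n)$.
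\end{proof}

\begin{cor}[The modular Weyl--Kac character formula]
We have
\[
[L(1)]=\sum_{w\in\PW}(-v)^{\ell(w)}[\Delta(w)],
\]
and the $(1,w)$-entry of the inverse parabolic $p$-Kazhdan--Lusztig matrix is $(-v)^{\ell(w)}$ for every $w\in\PW$.
\end{cor}

\begin{proof}
Take the Euler characteristic in Theorem~\ref{main}. Comparing the multiplicities of each $L(x)$ shows that the row vector $\big((-v)^{\ell(w)}\big)_w$, multiplied by the matrix of Section~\ref{pKL}, is the first row of the identity matrix.
\end{proof}

This completes the proof of Theorem~B. The classification in Theorem~A needs only the unit relation.

\begin{thm}\label{homog}
Any $\HH$-module that is homogeneous or finite-dimensional is a direct sum of grading shifts of $L(1)$.
\end{thm}

\begin{proof}
Suppose that a module $M$ contains a non-zero homogeneous vector $m\in M\one_{\uu\tau}$. The vector $m'=m(\one_{\uu\tau}\otimes\spot^\emptyset_\tau)\in M\one_{\uu\tau\tau}$ has degree one greater than $m$. It is non-zero, since $m'(\one_\uu\otimes\fork^{\tau\tau}_\tau)=m$ by \eqref{unit}. Repeating this step, we find that $M$ is non-zero in infinitely many degrees and weights.

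A homogeneous or finite-dimensional module therefore satisfies $M=M\one_\emptyset$. Every non-empty diagram factors through a non-empty word, and so acts on $M$ as zero. Thus $M$ is a sum of shifts of $L=L(1)$.
\end{proof}

Finally, $L(1)$ is one-dimensional and is spanned by the image of $\one_\emptyset\in\Delta(1)$. If $\sigma\in S\setminus S_P$, then $(0,\dots,0)\in\Std_{\sigma\cdots\sigma}(1)$ for words of every length, so $\Delta(1)$ is infinite-dimensional. Together with Theorem~\ref{homog}, this proves Theorem~A.

\end{document}
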